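\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Nonnegative curvature and positive Ricci curvature]{Cohomogeneity one manifolds on which nonnegative curvature excludes positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge 6$ there is an action of a compact Lie group on a closed simply connected manifold which preserves a metric of nonnegative sectional curvature, but no such metric with positive Ricci curvature. For one action on $\Sph^3\times\Sph^3$ the Ricci curvature cannot be positive even at a single point. In dimension $7$ we decide for a whole family of cohomogeneity one manifolds when the two conditions are compatible, and which of its members admit an invariant analytic metric of nonnegative curvature.
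\end{abstract}

\maketitle

Actions of cohomogeneity one, i.e.\ those with a one dimensional orbit space, are the main source of nonnegatively curved manifolds beyond quotients of Lie groups. By \cite{GZ1}, a compact manifold with such an action carries an invariant metric with $\sec\ge0$ whenever both singular orbits have codimension two. These metrics are obtained by gluing two disc bundles along a product collar. Their Ricci curvature therefore vanishes in some directions, even if the manifold is simply connected.

\smallskip

It is natural to ask whether a compact manifold with $\sec\ge0$ and finite fundamental group always has a metric with $\sec\ge 0$ and $\Ric>0$ at the same time, and whether this can be achieved without losing symmetry. If the Ricci curvature is positive at one point, it can be made positive everywhere by \cite{Au,Eh}. In \cite{GZ2} it was shown that compact cohomogeneity one manifolds with finite fundamental group have invariant metrics with $\Ric>0$, and in \cite{ST} that one can in addition achieve almost nonnegative curvature. Finally, B\"ohm and Wilking \cite{BW} deformed every metric with $\sec\ge0$ on a compact manifold with finite fundamental group into one with $\Ric>0$. They use the Ricci flow, which preserves all isometries. None of these constructions retains the condition $\sec\ge0$, and as far as we know the question has remained open, for arbitrary as well as for invariant metrics. In this paper we answer it in the negative for invariant metrics. The question without symmetry remains open.

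\smallskip

We describe our examples by group diagrams $H\subset K_\pm\subset G$. Here $H$ is finite and $K_\pm/H$ are circles, and the diagram stands for the manifold $G\times_{K_-}D^2\cup_{G/H}G\times_{K_+}D^2$. We regard $S^3$ as the group of unit quaternions. Let $\sigma$ be the involution $(z_1,z_2,a)\mapsto(z_1,\bar z_2,iai^{-1})$ of $G_0=S^1\times S^1\times S^3$, and define $N^6$ by
$$
G=G_0\rtimes H,\quad H=\{1,\sigma\},\quad K_-=\{(e^{i\theta},1,e^{i\theta})\}\cdot H,\quad K_+=\{(1,e^{i\theta},e^{j\theta})\}\cdot H .
$$

\begin{main}\label{A}
The manifold $N$ is diffeomorphic to $\Sph^3\times\Sph^3$ and admits invariant metrics with nonnegative curvature. For every such metric, some principal orbit divides $N$ into two disc bundles, each of which carries a nonzero parallel vector field. In particular, the Ricci curvature is not positive at any point.
\end{main}

For examples with a connected group we turn to the 2-connected 7-manifolds $P_{(p_-,q_-),(p_+,q_+)}$ in \cite{GZ1,GWZ}. They are given by $G=S^3\times S^3$ and
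\begin{gather*}
H=\{\pm(1,1),\pm(i,i),\pm(j,j),\pm(k,k)\},\\
K_-=\{(e^{ip_-\theta},e^{iq_-\theta})\}\cdot H,\qquad K_+=\{(e^{jp_+\theta},e^{jq_+\theta})\}\cdot H,
\end{gather*}
where the \emph{slopes} $(p_\pm,q_\pm)$ are pairs of coprime integers congruent to $1$ mod $4$. We call the manifold \emph{exceptional} if one slope is $(1,1)$ and the other one satisfies $|p+q|=2$, or if the two slopes are $(1,-3)$ and $(-3,1)$. Up to interchanging the factors of $G$ or the singular orbits, the exceptional manifolds are the following, see \cite{GWZ,Z2}:
\begin{itemize}
\item $P_{(1,1),(1,1)}=\Sph^3\times\Sph^4$, where the product metric is invariant;
\item the positively curved Berger space $P_{(-3,1),(1,-3)}=\SO(5)/\SO(3)$;
\item the manifolds $P_k$, $k\ge1$, with slopes $(1,1)$ and $\pm(1+2k,1-2k)$.
\end{itemize}
Here $P_1=\Sph^7$. An invariant metric of positive curvature was constructed on $P_2$ in \cite{De,GVZ}, and recently on all $P_k$ in \cite[Theorem 1.1]{GQT}. On the other manifolds, nonnegative curvature turns out to be very rigid.

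\begin{main}\label{B}
If $P_{(p_-,q_-),(p_+,q_+)}$ is not exceptional, then every invariant metric with nonnegative curvature has a totally geodesic principal orbit whose unit normal $\nu$ satisfies $\Ric(\nu,\nu)=0$. The metric on this orbit is induced by a biinvariant metric $Q$, and on either side of it the principal orbits differ from $Q$ only in the direction of the circle which collapses on that side.
\end{main}

In \cite{VZ1} it was shown that no invariant metric with $\sec\ge0$ is real analytic, unless the manifold is one of the $P_k$ or of the form $P_{(1,q),(p,1)}$. The latter family was left open there, and Theorem \ref{B} settles it as well. Combining our results with the known constructions, we have:

\begin{cor*}
{\rm (a)} For every $n\ge6$, some compact Lie group acts on a simply connected $n$-dimensional product of spheres such that there are invariant metrics with $\sec\ge0$, but none with $\sec\ge0$ and $\Ric>0$.

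{\rm (b)} $P_{(p_-,q_-),(p_+,q_+)}$ admits an invariant metric with $\sec\ge0$ and $\Ric>0$ if and only if it is exceptional. The same holds for invariant analytic metrics with $\sec\ge0$.
\end{cor*}

The proofs consist of two steps. Along a geodesic $c(t)$ orthogonal to the orbits, the inverse of the metric on the principal orbits is a convex function of $t$. As in \cite{VZ1,VZ2}, we play this convexity against the smoothness conditions at the singular orbits. Instead of a single parallel Jacobi field, we obtain in this way a normal form for the whole metric. Its inverse is $Q^{-1}+b_1(t)\,U\otimes U+b_2(t)\,V\otimes V$, where $Q$ is biinvariant and $U,V$ generate the two collapsing circles. In dimension $7$ this also requires the Gauss equation for a family of flat tori. The convexity would still allow $b_1$ and $b_2$ to be positive at the same time. In the second step we rule this out. We exhibit 2-planes of zero curvature tangent to the principal orbits, and compute the first derivative of the curvature at these planes. It is an iterated Lie bracket of $U$ and $V$, which cannot vanish throughout an interval where $b_1b_2>0$. Hence $b_1$ has to reach zero before $b_2$ leaves it, and in between the Ricci curvature of $\dot c$ vanishes.

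\section{Preliminaries}

We refer to \cite{AA,Z2} for the basic theory of cohomogeneity one manifolds. Let $M$ be given by a diagram $H\subset K_\pm\subset G$ as above. By \cite{GZ1}, see also \cite{Z1}, $M$ has an invariant metric with $\sec\ge0$. On each half it is a quotient metric of $G\times D^2$, where $G$ carries a biinvariant metric enlarged in the direction of $K_\pm$ by a factor of at most $4/3$. This construction does not require $G$ to be connected.

\smallskip

Now let $g$ be any invariant metric, and $c\colon\R\to M$ a unit speed geodesic orthogonal to the orbits such that $c|_{[0,L]}$ is a shortest connection between the singular orbits. We can assume that the isotropy group is $K_-$ at $c(0)$ and $H$ at $c(t)$, $0<t<L$. At $c(L)$ it is conjugate to $K_+$, and in our examples we will arrange that it equals $K_+$. If $X^*$ is the action field of $X\in\fg$, we set
$$
g_t(X,Y)=g(X^*,Y^*)_{c(t)} .
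$$
This is a smooth family of $\Ad_H$ invariant forms on $\fg$, which are positive definite for $t\notin L\Z$. Let $U$ span the Lie algebra of $K_-$. Then $g_0$ is invariant under $\Ad_{K_-}$, its kernel is $\R U$, and $g_t(U,U)/t^2$ has a positive limit as $t\to0$. The circle $\exp(\theta U)$ rotates the normal plane of the singular orbit at $c(0)$. If $w_-$ is an element which rotates it by $\pi$, then $w_-c(t)=c(-t)$ and hence
\begin{equation}\label{weyl}
g_{-t}(\Ad_{w_-}X,\Ad_{w_-}Y)=g_t(X,Y).
\end{equation}
The analogous statements hold at $t=L$.

It will be more convenient to work with the dual inner product $C_t=g_t^{-1}$ on $\fg^*$. For $X\in\fg$ we write $X^2$ for the quadratic form $\xi\mapsto\xi(X)^2$ on $\fg^*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\xi(X)^2\le C_t(\xi,\xi)\,g_t(X,X).
\end{equation}
Thus $C_t(\xi,\xi)\to\infty$ as $t\to0$ unless $\xi(U)=0$.

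The following convexity was observed by Grove, Wilking and Ziller, see \cite{Z2}. It was developed further in \cite{VZ1} and is closely related to the transversal Jacobi equation in \cite{Wi}.

\begin{lem}\label{convex}
If $\sec\ge0$, then $C_t''\ge0$ for $t\notin L\Z$. If $C_t'=C_t''=0$ for some such $t$, then the orbit through $c(t)$ is totally geodesic and $R(\cdot,\dot c)\dot c=0$ at $c(t)$.
\end{lem}

\begin{proof}
Identify the spaces $\dot c(t)^\perp$ by parallel translation and let $A_tX=X^*(c(t))$. Then $A'=SA$, where the shape operator $S$ of the orbits is symmetric and satisfies $S'+S^2+R=0$ with $R=R(\cdot,\dot c)\dot c$. Differentiating $C=A^{-1}(A^{-1})^T$ we get
$$
C'=-2A^{-1}S(A^{-1})^T,\qquad C''=2A^{-1}(3S^2+R)(A^{-1})^T,
$$
and both claims follow.
\end{proof}

The principal orbit through $c(t)$ is locally isometric to $G$ with the left invariant metric $g_t$. If $Q$ is a biinvariant metric and $g_t=Q(\Phi\,\cdot\,,\cdot)$, then the Koszul formula for left invariant vector fields reads
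\begin{equation}\label{koszul}
2g_t(\nabla_xy,z)=Q([x,y],\Phi z)+Q([x,\Phi y]+[y,\Phi x],z).
\end{equation}

Our main tool is the next lemma. For metrics on a Lie group, 2-planes of the kind used in its proof were also studied in \cite{HT}.

\begin{lem}\label{bracket}
Assume that $\sec\ge0$, and that on an open subinterval of $(0,L)$ we have
$$
C_t=Q^{-1}+\sum_a b_a(t)\,U_a^2,
$$
where $Q$ is biinvariant and the $U_a\in\fg$ are linearly independent. Set $\fd=\spann\{U_a\}$ and $B_tx=\sum_a b_a(t)Q(x,U_a)U_a$. Let $w$ be $Q$-orthogonal to $\fd+[\fd,\fd]$, let $v$ commute with $w$, and put $u=B_tv$. Then
$$
Q\big(w,[u,[u,U_a]]\big)=0\quad\text{whenever } b_a(t)\ne0 .
$$
\end{lem}

\begin{proof}
Fix $t$ and write $B=B_t$, so that $\Phi=(\Id+B)^{-1}$. Define
$$
y=\Phi^{-1}v=v+u,\qquad x=[y,w]=[u,w],\qquad e=[u,v].
$$
Both $w$ and $x$ are orthogonal to $\fd$, since $Q(x,d)=Q(w,[d,u])=0$ for $d\in\fd$. Thus $\Phi w=w$ and $\Phi x=x$, and \eqref{koszul} gives $\nabla_wy=0$ and $\nabla_yy=e+Be$. The curvature tensor $\bar R$ of the orbit therefore satisfies
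$$
\bar R(w,y)y=\nabla_w(e+Be)+\nabla_xy .
$$
Let $\zeta\in\fg$ and $z=\Phi^{-1}\zeta=\zeta+B\zeta$. Using \eqref{koszul} again, we find
\begin{align*}
2g_t(\nabla_w(e+Be),z)&=Q([w,e],\zeta)-Q([w,Be],B\zeta),\\
2g_t(\nabla_xy,z)&=Q([x,v],\zeta)-Q([x,u],B\zeta).
\end{align*}
The Jacobi identity and $[v,w]=0$ imply that $[w,e]=-[x,v]$. Furthermore, $Q([w,Be],B\zeta)=Q(w,[Be,B\zeta])=0$. Adding the two equations, we are left with
\begin{equation}\label{curv}
2g_t(\bar R(w,y)y,z)=-Q([u,w],[u,B\zeta])=Q\big(w,[u,[u,B\zeta]]\big).
\end{equation}

Since $g_t(w,\cdot)=Q(w,\cdot)$ on the whole interval, $w$ lies in the kernel of the second fundamental form $\frac12g_t'$ of the orbit. By the Gauss equation, \eqref{curv} thus also holds for the curvature tensor $R$ of $M$. Choosing $\zeta=w$, we see that $g(R(w,y)y,w)=0$. But $R(\cdot,y)y$ is positive semidefinite, and hence $R(w,y)y=0$. So the right hand side of \eqref{curv} vanishes for all $\zeta$. This proves the claim, since $U_a$ lies in the image of $B$ if $b_a(t)\neq0$.
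\end{proof}

\section{Obstructions in dimension six}

We begin with the manifold $N$. The group $G_0$ acts on it with trivial principal isotropy, and its factor $S^3$ acts freely. The quotient by $S^3$ has the diagram $\{1\}\subset\{S^1\times 1,\,1\times S^1\}\subset S^1\times S^1$ and is therefore $\Sph^3$. All principal $S^3$ bundles over $\Sph^3$ are trivial, so $N$ is diffeomorphic to $\Sph^3\times\Sph^3$.

\smallskip

Let $T_1,T_2$ be the standard generators of the two circle factors, and $X_1,X_2,X_3$ the elements $i,j,k$ in the Lie algebra of $S^3$. The Lie algebras of $K_-$ and $K_+$ are spanned by
$$
U=T_1+X_1\quad\text{and}\quad V=T_2+X_2 .
$$
They lie, respectively, in the eigenspaces
$$
\fn_1=\spann\{T_1,X_1\},\qquad \fn_2=\spann\{T_2,X_2,X_3\}
$$
of $\Ad_\sigma$ for the eigenvalues $1$ and $-1$. In particular, $g_t(\fn_1,\fn_2)=0$ for all $t$.

For a given invariant metric, the isotropy group at $c(L)$ is conjugate to $K_+$ and contains $\sigma$. Its Lie algebra is thus spanned by $T_2+y$ for a unit imaginary quaternion $y$, and invariance under $\Ad_\sigma$ forces $y\perp i$. The elements $(1,1,e^{i\phi})$ commute with $K_-$. After moving $c$ by one of them we have $y=j$, and so the isotropy group at $c(L)$ is $K_+$.

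\begin{lem}\label{even}
If $\xi\in\fg^*$ satisfies $\xi(U)=0$, then $C_t(\xi,\xi)$ extends smoothly to $t=0$, with derivative zero. The same is true at $t=L$ if $\xi(V)=0$.
\end{lem}

\begin{proof}
The element $w_-=(-1,1,-1)$ is central in $G$, and thus $g_t$ is even by \eqref{weyl}. Hence $g_t(U,\cdot)$ is divisible by $t^2$. On the annihilator of $U$, the form $C_t$ is dual to the inner product
$$
X\mapsto g_t(X,X)-\frac{g_t(X,U)^2}{g_t(U,U)}
$$
on $\fg/\R U$. The latter is smooth and even, and positive definite at $t=0$. At $t=L$ one uses the central element $w_+=(1,-1,-1)$.
\end{proof}

\begin{lem}\label{form6}
If an invariant metric on $N$ has nonnegative curvature, then
$$
C_t=Q^{-1}+b_1(t)\,U^2+b_2(t)\,V^2\quad\text{on }(0,L),
$$
where $Q$ is biinvariant and $Q(T_1,T_2)=0$. The functions $b_1,b_2$ are nonnegative, $b_1$ is nonincreasing and $b_2$ is nondecreasing.
\end{lem}

\begin{proof}
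Write $C_t=C^1_t+C^2_t$, where $C^a_t$ is a form on $\fn_a^*$. Every $\xi\in\fn_1^*$ annihilates $V$. By Lemma \ref{even}, the derivative of $C^1$ vanishes at $t=L$, and Lemma \ref{convex} implies that $(C^1)'\le0$ on $(0,L)$. If in addition $\xi(U)=0$, then the convex function $C^1_t(\xi,\xi)$ has derivative zero at both endpoints and is therefore constant. Since $(C^1)'$ is semidefinite, $\xi$ lies in its kernel. Thus $(C^1)'$ is a nonpositive multiple of $U^2$. In the same way, $(C^2)'$ is a nonnegative multiple of $V^2$.

This gives the asserted formula if we let $Q$ be the orthogonal sum of $g_L|_{\fn_1}$ and $g_0|_{\fn_2}$. It remains to show that $Q$ is biinvariant. The form $g_0$ is invariant under $\Ad_{\exp(\theta U)}$, which fixes $T_2$ and rotates $\spann\{X_2,X_3\}$. Hence $T_2,X_2,X_3$ are $Q$-orthogonal and $Q(X_2,X_2)=Q(X_3,X_3)$. In particular $X_3$ is $Q$-orthogonal to $U$ and $V$, so that $g_t(X_3,X_3)$ is constant. Invariance of $g_L$ under $\Ad_{\exp(\theta V)}$ now shows that $Q(T_1,X_1)=0$ and $Q(X_1,X_1)=g_L(X_3,X_3)=Q(X_3,X_3)$.
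\end{proof}

We are ready to prove Theorem \ref{A}. For $X\in\fg$ let $\hat X=X/Q(X,X)$. We apply Lemma \ref{bracket} to $\fd=\spann\{U,V\}$ with
$$
w=\hat X_2-\hat T_2,\qquad v=\hat T_1 .
$$
Indeed, $w$ is orthogonal to $U$, $V$ and $[U,V]=2X_3$, and $v$ is central. We have $u=b_1U$ and $[U,[U,V]]=-4X_2$, and hence
$$
Q\big(w,[u,[u,V]]\big)=-4b_1^2 .
$$
Thus $b_1(t)=0$ whenever $b_2(t)\ne0$. On the other hand, \eqref{CS} shows that $b_1>0$ near $t=0$ and $b_2>0$ near $t=L$. By monotonicity there exists $\tau\in(0,L)$ such that $b_2=0$ on $(0,\tau]$ and $b_1=0$ on $[\tau,L)$.

For $t\le\tau$ it follows that $g_t(T_2,\cdot)=Q(T_2,\cdot)$. On the corresponding part $G_0\times(0,\tau]$ of $N$, the one form dual to $T_2^*$ is therefore a nonzero constant multiple of the angular form of the second circle factor. A Killing field whose dual one form is closed is parallel. By continuity, $T_2^*$ is parallel on the whole disc bundle $\{t\le\tau\}$. Likewise, $T_1^*$ is parallel on $\{t\ge\tau\}$. The Ricci curvature vanishes in the direction of a parallel field, and this completes the proof. \qed

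\section{Obstructions in dimension seven}

Now let $M=P_{(p_-,q_-),(p_+,q_+)}$. Let $X_1,X_2,X_3$ and $Y_1,Y_2,Y_3$ be the elements $i,j,k$ in the first and second factor of $\fg$, and set $\fn_a=\spann\{X_a,Y_a\}$. The group $H$ acts on the planes $\fn_a$ by three different nontrivial characters, and so they are mutually orthogonal with respect to $g_t$. Moreover, the fixed point set of $H$ is one dimensional in the regular part. It is thus a normal geodesic for every invariant metric, and we can assume that the isotropy groups along $c$ are $K_-$, $H$ and $K_+$.

The identity components of $K_\pm$ meet $H$ in the points with $\theta\in\frac\pi2\Z$. They therefore rotate the normal planes of the singular orbits by the angle $4\theta$, and $w_\pm$ are the elements with $\theta=\pi/4$. Since all slopes are congruent to $1$ mod $4$, in both factors $\Ad_{w_-}$ is the rotation by $\pi/2$ about $i$, and $\Ad_{w_+}$ the rotation by $\pi/2$ about $j$. Let $\Gamma_a(t)$ be the matrix of $g_t$ in the basis $X_a,Y_a$, and write
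$$
\Gamma=\Gamma_1=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix}.
$$
Then \eqref{weyl} and its analogue at $t=L$ imply, as in \cite{Z2}, that
\begin{equation}\label{blocks}
\Gamma_2(t)=\Gamma(2L+t),\qquad \Gamma_3(t)=\Gamma(2L-t).
\end{equation}
So the metric is determined by $\Gamma$ on $[0,3L]$. This matrix is positive definite on $(0,3L)$. At $t=0$ it annihilates the column vector $s_-=(p_-,q_-)^T$, and at $t=3L$ the vector $s_+=(p_+,q_+)^T$. On $(0,3L)$ we set $D=\Gamma^{-1}$.

We need only first order smoothness conditions, cf.\ \cite{GVZ,VZ1}.

\begin{lem}\label{smooth}
At $t=2L$ with $(p,q)=(p_-,q_-)$, and at $t=L$ with $(p,q)=(p_+,q_+)$, the following hold:
\begin{itemize}
\item[(a)] $\gamma=0$ if $(p,q)\ne(1,1)$,
\item[(b)] $\alpha'=0$ if $p\ne1$, and $\beta'=0$ if $q\ne1$,
\item[(c)] $\gamma'=0$ if $|p+q|\ne2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{blocks}, the claims at $t=2L$ concern $\Gamma_2$ at $t=0$. The identity component of $K_-$ acts on $E_X=\spann\{X_2,X_3\}$ with weight $2p$ and on $E_Y=\spann\{Y_2,Y_3\}$ with weight $2q$. If $(p,q)\ne(1,1)$, then $|p|\ne|q|$, and (a) follows from Schur's Lemma.

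The entries of $\Gamma_2'(0)$ are, up to a factor, components of the second fundamental form of the singular orbit. This is an equivariant map into the normal plane, which has weight $4$. Up to sign, the weights are $0$ and $4p$ on $S^2E_X$, they are $0$ and $4q$ on $S^2E_Y$, and $2(p\pm q)$ on $E_X\otimes E_Y$. Since $p\equiv q\equiv1$ mod $4$, the weight $4$ occurs only if $p=1$, $q=1$, or $|p+q|=2$, respectively. The argument at $t=L$ is the same.
\end{proof}

From now on we assume that $\sec\ge0$.

\begin{lem}\label{null}
If $D'(t_0)\ge0$, then $D'(t)$ is a nonnegative multiple of $s_+s_+^T$ for all $t\ge t_0$. If $D'(t_0)\le0$, then $D'(t)$ is a nonpositive multiple of $s_-s_-^T$ for all $t\le t_0$. In particular, if $D'(t_0)$ is diagonal with at most one nonzero entry, then $D'(t_0)=0$.
\end{lem}

\begin{proof}
We use two inequalities, whose strict versions also appear in \cite[Section 4.1]{GQT}:
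$$
D''\ge0\quad\text{and}\quad \det D'\le0 .
$$
By continuity, it suffices to check them for $t\notin L\Z$. The first one is part of Lemma \ref{convex}. For the second, \eqref{koszul} shows that $\nabla_xy=0$ for $x,y\in\fn_1$. Thus $\fn_1$ has zero curvature in the principal orbit, and the Gauss equation gives $g(R(X_1^*,Y_1^*)Y_1^*,X_1^*)=-\frac14\det\Gamma'$. Now use $D'=-D\Gamma'D$.

Suppose that $D'(t_0)\ge0$. On $[t_0,3L)$ the matrices $D'(t)$ are then positive semidefinite and nondecreasing. Their kernels are therefore nested, and they are nontrivial since $\det D'\le0$. Hence they contain a common vector $\xi\ne0$. The function $\xi^TD\xi$ is constant on $[t_0,3L)$, whereas $s_+^T\Gamma s_+\to0$ as $t\to3L$. By \eqref{CS}, $\xi$ is orthogonal to $s_+$. This proves the first claim, and the second one is proved in the same way. The last claim follows since such a matrix is semidefinite, and all entries of $s_\pm s_\pm^T$ are nonzero.
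\end{proof}

Conjugation by $(i+j)/\sqrt2$ in both factors preserves $H$ and interchanges the roles of the two slopes. We make use of this in the next lemma.

\begin{lem}\label{critical}
If $M$ is not exceptional, then after possibly interchanging the singular orbits we have $(p_-,q_-)\ne(1,1)$, the matrix $D(2L)$ is diagonal, and $D'(2L)=0$.
\end{lem}

\begin{proof}
Suppose first that $|p+q|\ne2$ for one of the slopes, say for $(p_-,q_-)$. Then this slope is not $(1,1)$. By Lemma \ref{smooth}, $\Gamma(2L)$ and $\Gamma'(2L)$ are diagonal, and $\Gamma'(2L)$ has at most one nonzero entry. The same then holds for $D'(2L)$, and Lemma \ref{null} applies.

Now let $|p_\pm+q_\pm|=2$. As $M$ is not exceptional, neither slope equals $(1,1)$, and so $D(L)$ and $D(2L)$ are diagonal. The only remaining slopes with an entry equal to $1$ are $(1,-3)$ and $(-3,1)$, and they do not both occur. Hence $p_-,p_+\ne1$ or $q_-,q_+\ne1$, and by symmetry we may assume the latter. Then the entry $D_{22}$ has derivative $-\beta'/\beta^2=0$ at $t=L$ and at $t=2L$. Being convex, it is constant on $[L,2L]$. Since $D''\ge0$, this forces $D_{12}''=0$ on $[L,2L]$. But $D_{12}$ vanishes at both endpoints, and thus identically. So $D'(2L)$ is diagonal with at most one nonzero entry, and we again use Lemma \ref{null}.
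\end{proof}

Let $M$ be non-exceptional, and normalized as in Lemma \ref{critical}. Notice that $p_-^2\ne q_-^2$. Lemma \ref{null} applies on both sides of $2L$, and shows that
$$
D=D(2L)+b_-\,s_-s_-^T\ \text{ on }(0,2L],\qquad D=D(2L)+b_+\,s_+s_+^T\ \text{ on }[2L,3L).
$$
Here $b_\pm$ are convex and nonnegative with $b_\pm(2L)=0$. In particular, $b_-$ is strictly decreasing and $b_+$ is strictly increasing wherever they are positive. Let $Q$ be the biinvariant metric whose matrix on each $\fn_a$ is the diagonal matrix $\Gamma(2L)$, and set
$$
U_1=p_-X_1+q_-Y_1,\qquad U_2=p_+X_2+q_+Y_2,\qquad U_3=p_-X_3+q_-Y_3 .
$$
By \eqref{blocks}, on $(0,L)$ we have
\begin{equation}\label{form7}
C_t=Q^{-1}+b_1U_1^2+b_2U_2^2+b_3U_3^2,
\end{equation}
where $b_1(t)=b_-(t)$, $b_2(t)=b_+(2L+t)$ and $b_3(t)=b_-(2L-t)$. As before we write $\hat X=X/Q(X,X)$.

\begin{lem}\label{third}
The function $b_3$ vanishes on $(0,L)$.
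\end{lem}

\begin{proof}
It suffices to show that $b_-(L)=0$. If $(p_+,q_+)\ne(1,1)$, this is clear, since both $D(L)$ and $D(2L)$ are then diagonal. So let $(p_+,q_+)=(1,1)$, abbreviate $(p,q)=(p_-,q_-)$, and assume that $b_-(L)>0$. Then $b_1>b_3>0$ for $t<L$ close to $L$. We have
$$
[U_1,U_2]=2U_3,\qquad [U_2,U_3]=2U_1,\qquad [U_3,U_1]=2W,
$$
with $W=p^2X_2+q^2Y_2$. Thus Lemma \ref{bracket} applies to $\fd=\spann\{U_1,U_2,U_3\}$ and
$$
w=q(\hat X_1+\hat X_3)-p(\hat Y_1+\hat Y_3),\qquad v=\hat X_1+\hat X_3 .
$$
Here $u=p(b_1U_1+b_3U_3)$ and $[u,U_1]=2pb_3W$. Furthermore,
$$
[U_1,W]=2(p^3X_3+q^3Y_3),\qquad [U_3,W]=-2(p^3X_1+q^3Y_1).
$$
It follows that
$$
Q\big(w,[u,[u,U_1]]\big)=4p^3q\,(p^2-q^2)\,b_3\,(b_1-b_3)\ne0,
$$
a contradiction.
\end{proof}

\begin{lem}\label{disjoint}
The product $b_1b_2$ vanishes on $(0,L)$.
\end{lem}

\begin{proof}
Since $b_3=0$, we can use Lemma \ref{bracket} with $\fd=\spann\{U_1,U_2\}$. The bracket $Z=[U_1,U_2]=2(p_-p_+X_3+q_-q_+Y_3)$ lies in $\fn_3$, and so we may choose
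$$
w=q_-\hat X_1-p_-\hat Y_1+q_+\hat X_2-p_+\hat Y_2,\qquad v=q_-\hat X_1+q_+\hat X_2 .
$$
They commute because $v$ is the component of $w$ in the first factor. We have $u=b_1p_-q_-U_1+b_2p_+q_+U_2$ and $[u,U_2]=b_1p_-q_-Z$, as well as
$$
[U_1,Z]=-4(p_-^2p_+X_2+q_-^2q_+Y_2),\qquad [U_2,Z]=4(p_-p_+^2X_1+q_-q_+^2Y_1).
$$
Therefore
$$
Q\big(w,[u,[u,U_2]]\big)=4\,p_-^2q_-^2\,p_+q_+\;b_1\,\big(b_2(p_+^2-q_+^2)-b_1(p_-^2-q_-^2)\big).
$$
If $b_1$ and $b_2$ were both positive on some open interval, then the last factor would vanish there. Since $p_-^2\ne q_-^2$, the ratio $b_1/b_2$ would be constant. This is impossible, as $b_1$ is strictly decreasing and $b_2$ is strictly increasing on this interval.
\end{proof}

The proof of Theorem \ref{B} is now immediate. By \eqref{CS}, $b_1$ is positive near $0$ and $b_2$ is positive near $L$. Lemma \ref{disjoint} and monotonicity yield $\tau\in(0,L)$ with
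\begin{equation}\label{final}
C_t=Q^{-1}+b_1U_1^2\ \text{ on }(0,\tau],\qquad C_t=Q^{-1}+b_2U_2^2\ \text{ on }[\tau,L),
\end{equation}
where $b_1=0$ on $[\tau,L)$ and $b_2=0$ on $(0,\tau]$. Since $b_1$ and $b_2$ are smooth, they vanish to infinite order at $\tau$. Hence $g_\tau=Q$ and $C_\tau'=C_\tau''=0$. By Lemma \ref{convex}, the orbit through $c(\tau)$ is totally geodesic, and $\Ric(\dot c,\dot c)=0$ at $c(\tau)$. \qed

\bigskip

It remains to prove the Corollary, and we start with part (b). If $M$ is not exceptional, Theorem \ref{B} excludes $\Ric>0$. For an analytic metric, Killing fields and geodesics are analytic, and hence so is $b_1$. But $b_1$ vanishes on $[\tau,L)$ and not on all of $(0,L)$, so this is excluded as well. Conversely, $P_{(1,1),(1,1)}$ carries the product of round metrics. All other exceptional manifolds have an invariant metric of positive curvature, by the results quoted in the Introduction. Running the Ricci flow for a short time preserves invariance and positive curvature, and makes the metric analytic by \cite{Ba}.

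For $n=6$, part (a) follows from Theorem \ref{A}. For $n=7$, recall from \cite{GZ1,Z1} that $P_{(r,1),(s,1)}$ is a principal $S^3$ bundle over $\Sph^4$ with Euler number $\pm(r^2-s^2)/8$. Thus $P_{(-3,1),(-3,1)}$ is diffeomorphic to $\Sph^3\times\Sph^4$, and it is not exceptional. For $n\ge8$, let $G\times\SO(m+1)$ act on $N\times\Sph^m$, where $m=n-6\ge2$. Every invariant metric is a warped product $g+\phi^2g_{\Sph^m}$, with $g$ an invariant metric on $N$ and $\phi$ a positive function on $N$. If it has nonnegative curvature, then so does $g$, and $\Hess\phi\le0$. Hence $\phi$ is constant, and by Theorem \ref{A} the Ricci curvature is nowhere positive. \qed

\bigskip

\begin{rems*}
(a) The involution $\sigma$ is essential in Theorem \ref{A}. In the diagram of $G_0$ the principal isotropy group is trivial, and so $K_+$ can be replaced by its conjugate $\{(1,e^{i\theta},e^{i\theta})\}$ without changing the action. The result is the diagram of
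$$
(z_1,z_2,a)\cdot(x,y)=\big(a\,x\,(z_1z_2)^{-1},\,(z_1y_1,z_2y_2)\big)
$$
on $S^3\times\Sph^3$, where $y=(y_1,y_2)\in\Sph^3\subset\mathbb{C}^2$. Hence $G_0$ preserves a product of round metrics on $N$.

(b) The manifolds $P_{(1,1),(s,1)}$ with $|s|\ge5$ are not exceptional, and their fourth cohomology group has order $(s^2-1)/8$. So Theorem \ref{B} applies to infinitely many homotopy types.

(c) In Theorem \ref{A}, just as in Theorem \ref{B}, no invariant metric with $\sec\ge0$ is analytic. By \cite{Ba}, \emph{every} such metric therefore has some negative sectional curvature at all positive times of the Ricci flow. For certain metrics in dimension four, an immediate loss of nonnegative curvature was shown in \cite{BK}. More generally, part (a) of the Corollary shows that in dimensions $n\ge6$ no procedure which preserves isometries can improve the theorem of \cite{BW} so as to retain $\sec\ge0$.
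\end{rems*}

\end{document}
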